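\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\A{\mathcal{A}}
\def\Cl{\mathcal{C}}
\def\Os{\mathcal{O}}
\def\m{\mathrm{m}}
\def\Nn{\mathrm{N}}
\def\d{\,\mathrm{d}}
\def\e{\varepsilon}
\def\dist{\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Optimal rate for the $p$-Dirichlet energy on Poisson clouds]
{Optimal convergence rate for the $p$-Dirichlet energy\\ on Poisson point clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

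\begin{document}

\begin{abstract}
We prove that the cell formula for the $p$-Dirichlet energy on a Poisson point cloud converges, on cubes of side $T$, at the optimal rate $1/T$ up to a logarithmic factor. This holds in every dimension $d\ge2$, for every $1<p<\infty$, and for every interaction radius above the percolation threshold. We also bound the deviation of minimizers from affine functions at mesoscopic distances; for $d\ge4$ it grows more slowly than any power of the distance. Since the linearized equation degenerates on an unknown set when $p\neq2$, the proof avoids linearization. It rests on the fact that, at a small energetic cost, a function on one cloud can copy the large-scale profile of the minimizer on an independent cloud.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the speed at which nonlinear pair energies on a Poisson random set approach their continuum limit. Let $\eta$ be a Poisson point process of unit intensity in $\R^d$, $d\ge 2$. Given an interaction radius $\lambda>0$ and an exponent $p>1$, the $p$-Dirichlet energy of $u:\e\eta\to\R$ in the unit cube $Q_1$ is
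\begin{equation}\label{eq:scaled}
\sum_{x\in Q_1\cap\e\eta}\ \sum_{y\in\e\eta,\ |x-y|<\e\lambda}\e^{d-p}|u(x)-u(y)|^p .
\end{equation}
The mean number of interactions of a site does not grow as $\e\to0$. Holes, bottlenecks and isolated groups of sites therefore persist, and they influence the limit. For $d=p=2$ and large $\lambda$, Braides and Caroccia \cite{BC} proved that these energies $\Gamma$-converge almost surely to $\Xi\int|\nabla u|^2\d x$. The constant comes from a cell problem on cubes $Q_T$ of side $T=1/\e$, which for general $d$ and $p$ reads
\begin{equation}\label{eq:cell}
\m(\xi;A):=\min\biggl\{\sum_{x\in\eta\cap A}\ \sum_{y\in\eta\cap B_\lambda(x)}|v(x)-v(y)|^p\ \biggl|\ v(x)=\xi\cdot x\ \text{ if }\dist(x,\R^d\setminus A)\le2\lambda\biggr\}.
\end{equation}
By subadditivity and invariance under rotations, $T^{-d}\,\E\,\m(\xi;Q_T)$ tends to $\Xi|\xi|^p$ for a constant $\Xi=\Xi(d,p,\lambda)$. This argument gives no information on the error. The boundary condition alone produces an error of order $1/T$, and the question is whether the randomness of the bulk produces a larger one.

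Our main result is that it does not, up to logarithms. For all $d\ge2$, all $1<p<\infty$, all $\lambda$ above the percolation threshold, $|\xi|=1$ and large $T$,
\begin{equation}\label{eq:intro}
\frac cT\ \le\ \E\Bigl|\frac{\m(\xi;Q_T)}{T^d}-\Xi\Bigr|\ \le\ \frac{C(\log T)^C}{T}.
\end{equation}
In other words, the minimum values of \eqref{eq:scaled} with affine data converge at first order in $\e$. We also show that over a mesoscopic distance $r$ the minimizer deviates from $\xi\cdot x$ by at most $r^{1/2}$ if $d=2$, by $r^{1/4}$ if $d=3$, and by less than any power of $r$ if $d\ge4$, again up to logarithms.

The main difficulty is that, for $p\ne2$, the potential $|t|^p$ fails either to be uniformly convex or to be twice differentiable. Optimal rates for nonlinear problems are usually obtained by differentiating the minimizer $u$ with respect to the medium. Here this leads to a linear equation with conductances $|u(x)-u(y)|^{p-2}$, which vanish or blow up on the critical set of $u$, and we have no control of that set. Moreover, the elementary perturbation of a cloud is the insertion of a point, which is not infinitesimal.

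We use a different mechanism. A Lipschitz function on a cube of side $M$ has roughly $\exp((M/R)^d)$ distinguishable profiles at scale $R$. The minimal energy compatible with a given profile is concentrated enough to allow a union bound over all of them. Hence the profile of the minimizer on one cloud is almost as good for an \emph{independent} cloud: the loss is $R^{-d/2}$ per unit volume (Lemma \ref{lem:copy}). Once profile and cloud are independent, we may translate one while keeping the other fixed, and average by convexity. This compares the local slopes of the profile with the limit energy density. By isotropy the latter is exactly $\Xi|\xi|^p$, which is smooth and locally uniformly convex away from $0$, whatever the critical set may be. An iteration over scales then bounds the oscillations of minimizers. When $p<2$ a second iteration, on fluxes, is needed to fix the boundary values.

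The estimate \eqref{eq:intro} may be compared with several earlier results. Qualitative homogenization of convex functionals goes back to \cite{DM}, and was extended to stochastic lattices in \cite{ACG}. For $p=2$ on Poisson clouds, Faggionato \cite{Fa} obtained qualitative results in all dimensions, and Armstrong and Venkatraman \cite{AV} proved optimal corrector and error estimates in the whole supercritical phase, following the work of Armstrong and Dario \cite{AD} on bond percolation. For $p\neq2$, the results on point clouds known to us require a diverging number of neighbours; see \cite{ST} for $\Gamma$-convergence, \cite{Ca} for compactness, \cite{WFT} for rates, and \cite{BCR} for $p=\infty$. In the continuum, Armstrong and Smart \cite{AS} proved an algebraic rate for uniformly convex energies of quadratic growth. The rate $T^{-1+o(1)}$ for the cell problem of linear equations is due to Armstrong, Kuusi and Mourrat \cite{AKM}. Optimal nonlinear estimates were obtained by Fischer and Neukamm \cite{FN} under uniform ellipticity, and by Clozeau and Gloria \cite{CG} for the regularized operator $\nabla\cdot A(x)(1+|\nabla u|^{p-2})\nabla u$, with $p\ge2$ and with $p<2(d-1)/(d-3)$ if $d\ge4$. The latter paper singles out the degenerate $p$-Laplacian as beyond the reach of linearization. Large-scale regularity for degenerate periodic operators is studied in \cite{KS}. To our knowledge, \eqref{eq:intro} is the first rate with the optimal exponent for a random $p$-Laplacian with $p\ne2$ and $d\ge2$, discrete or continuous. We do not obtain the optimal rate for non-affine boundary data.

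Several tools are borrowed. Concentration combined with a union bound over coarse-grained objects is familiar from first-passage percolation \cite{Al}. Higher integrability on a percolation cluster follows \cite{AD}, and the regularity iteration follows \cite{AL,AS}. The control of averaged fluxes by subadditivity, summed over dyadic scales, adapts \cite{AS,AKM}. Isotropy was used in \cite{CG} to obtain strong monotonicity of a homogenized operator.

\smallskip
The paper is organized as follows. Section \ref{sct:2} contains the notation, the geometric properties of the cloud and a concentration inequality. In Section \ref{sct:3} we state the results. Section \ref{sct:4} is preparatory: we prove a rate with a small exponent and deduce a gradient bound for minimizers. Section \ref{sct:5} contains the proof of the optimal rate. Some geometric and analytic lemmas are proved in Section \ref{sct:app} (the Appendix).

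\section{Notation and preliminaries}\label{sct:2}
We fix $d\ge2$, $p\in(1,\infty)$ and $\lambda>\lambda_c$, where $\lambda_c$ is the critical radius for the existence of an unbounded component in the graph defined below. Positive constants $C,c,\alpha$ depend only on $d,p,\lambda$, and may change from line to line.

\subsection{General notation}
We write $Q_r(x)=x+[-r/2,r/2)^d$, $Q_r=Q_r(0)$, and $a_\xi(x)=\xi\cdot x$. The cubes $Q_1(z)$, $z\in\Z^d$, are called \emph{cells}, and functions on $\Z^d$ are identified with functions that are constant on cells. A number is \emph{dyadic} if it belongs to $\{1,2,4,\dots\}$. We fix a smooth even probability density $\chi$ supported in $B_1$, and set $\chi_r=r^{-d}\chi(\cdot/r)$.

Let $b=2\lambda+4$. The \emph{local oscillation} of a locally bounded Borel function $w:\R^d\to\R$ is
\[
\Os w:=\sup_{Q_b(z)}w-\inf_{Q_b(z)}w\quad\text{on }Q_1(z),\qquad\text{and we set}\qquad[w]:=\sup\Os w .
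\]
We have
\begin{equation}\label{eq:osc}
|w-\chi*w|+|\nabla\chi*w|\le C\,\Os w .
\end{equation}
Hence the Poincar\'e and Sobolev inequalities hold on large cubes with $\Os w$ in place of the gradient. Similarly, for $r\geq 1$ the $L^q$ norms of $\nabla\chi_r*w$ and $(w-\chi_r*w)/r$ on a set are bounded by $C$ times that of $\Os w$ on its $r$-neighbourhood.

Most statements involve a large scale $L$. We denote by $\ell$ the power of $3$ in $[(\log L)^2,3(\log L)^2)$, and by $\Lambda$ any quantity of the form $C(\log L)^C$. We write $X\lesssim Y$ for $X\le\Lambda Y$. An event has \emph{overwhelming probability} if its complement has probability at most $Ce^{-c\ell}$. This property is stable under intersections of $L^C$ events. If $\E X^2\le L^C$, the contribution of the complement to $\E X$ is \emph{negligible}, that is, smaller than every negative power of $L$.

\subsection{The $p$-Dirichlet energy on point clouds}
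An \emph{edge} is an ordered pair $(x,y)$ of distinct points of the cloud with $|x-y|<\lambda$. For a function $G$ on edges, $\sum_AG$ is its sum over the edges with $x\in A$. We set
\[
f(t)=|t|^p,\qquad Du(x,y)=u(y)-u(x),\qquad\F(u;A)=\sum\nolimits_Af(Du).
\]
We say that $u$ is \emph{$p$-harmonic} in $A$ if $\sum_yf'(Du(x,y))=0$ at all points $x\in A$ of the cloud. For bounded $A$, such a function minimizes the energy among its perturbations supported in $A$.

The remainder $\B(s,t):=f(s)-f(t)-f'(t)(s-t)$ is convex in $s$. It is comparable to $(|s|+|t|)^{p-2}|s-t|^2$ and to $\bigl||s|^{p/2-1}s-|t|^{p/2-1}t\bigr|^2$; see \cite{DE}. In particular,
\begin{gather}
\B(s,t)\le C\bigl(\B(s,s')+\B(s',t)\bigr),\qquad|s|^p\le C\bigl(|t|^p+\B(s,t)\bigr),\label{eq:tri}\\
|f'(s)-f'(t)|\,|s'-t|\le\tfrac12\B(s,t)+C\B(s',t).\label{eq:young}
\end{gather}
For the last inequality, note that $|f'(s)-f'(t)|$ is comparable to $h(|s-t|)$, where $h(\tau)=(|t|+\tau)^{p-2}\tau$ is increasing and doubling, and that $h(\tau)\tau'\le\delta h(\tau)\tau+h(\tau'/\delta)\tau'$ for $\delta>0$.

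\subsection{The cell problem}
Let $\mu_T(\xi):=T^{-d}\,\E\,\m(\xi;Q_T)$. The functions $\m(\cdot\,;A)^{1/p}$ and $\mu_T^{1/p}$ are seminorms, and $\mu_T(\xi)\le C|\xi|^p$. If $P_i\subset A$ are disjoint cubes of any orientation, gluing minimizers gives
\begin{equation}\label{eq:subadd}
\m(\xi;A)\le\sum\nolimits_i\m(\xi;P_i)+\F\bigl(a_\xi;A\setminus\textstyle\bigcup_iP_i\bigr).
\end{equation}
Packing a large cube with rotated copies of $Q_T$, we get $\limsup_{S\to\infty}\mu_S(\xi)\le\mu_T(\xi')$ whenever $|\xi'|=|\xi|$. Hence there is $\Xi\ge0$ such that
\begin{equation}\label{eq:Xi}
\Xi|\xi|^p=\lim_{T\to\infty}\mu_T(\xi)=\inf_{T}\mu_T(\xi).
\end{equation}

We also use the periodic cloud $\eta_M:=(\eta\cap Q_M)+M\Z^d$. Its law is translation invariant, and its restriction to any cube of side $M$ is a Poisson process. ``Periodic'' always means $M\Z^d$-periodic. A function $v$ has \emph{slope} $\xi$ if $v-a_\xi$ is periodic. On $\eta_M$ we define
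\[
\mu^\#_M(\xi):=M^{-d}\,\E\min\{\F(v;Q_M)\ |\ v\text{ has slope }\xi\}.
\]
Minimizers of this problem are $p$-harmonic in $\R^d$.

\subsection{Geometric structure of the cloud}
A cube of side $r$ is \emph{good} if it contains at most $2r^d$ points, the graph induced on them has exactly one component of diameter larger than $r/100$, and every point of the cube is within distance $r/100$ of this component. We call it the \emph{large component} of the cube. Since $\lambda>\lambda_c$,
\begin{equation}\label{eq:PP}
\mathbb P(Q_r\text{ is not good})\le Ce^{-cr}.
\end{equation}
This is a result of Penrose and Pisztora \cite{PP} (see also \cite[Chapter 10]{Pe} and \cite[Proposition 2.2]{AV}), together with the Poisson tail bound. It is our only input from percolation theory.

For $z\in\Z^d$, let $\rho(z)$ be the smallest power of $3$ not less than $100b$ such that $Q_r(z)$ is good for all powers $r$ of $3$ with $\rho(z)\le r\le\ell$. Then $\rho(z)\le3\ell$ depends only on $\eta\cap Q_\ell(z)$, and it has exponential tails uniformly in $L$. We fix a large exponent $\nu=\nu(d,p)$, to be used in H\"older's inequality, and set $\ell_1:=\ell^{\nu+2}$.

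\begin{definition}
The cloud is \emph{regular} if $\rho\le\ell$ in $Q_{5L}$, each cell meeting $Q_{5L}$ contains at most $\ell$ points, and $\fint_P\rho^\nu\le C$ for all cubes $P\subset Q_{5L}$ of side at least $\ell_1$.
\end{definition}

For a suitable $C$ the cloud is regular with overwhelming probability. For the last condition, split $\Z^d$ into the $\ell^d$ cosets of $\ell\Z^d$ and apply Hoeffding's inequality on each. Regularity depends only on the points in $Q_{6L}$.

\subsection{Piecewise-constant extensions}
Let $\Cl$ be the union of the components of the cloud of diameter at least $\ell$. The other components are called \emph{small}. Let $\pi(x)$ be the point of $\Cl$ closest to $x$, with ties broken lexicographically. Given $u$ on the cloud we define $\hat u:\R^d\to\R$ as follows. On a small component, $\hat u$ is the constant $u(\pi(x_0))$, where $x_0$ is the lexicographically first point of the component. Everywhere else $\hat u=u\circ\pi$.

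The map $u\mapsto\hat u$ is linear and commutes with translations. We have $\hat u=u$ on $\Cl$ and $|D\hat u|\le|Du|$, and $\hat u$ is $p$-harmonic wherever $u$ is. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:ext}
Let the cloud be regular. Set $h(z)=\F(\hat u;Q_1(z))^{1/p}$, and let $h^*(z)$ be the supremum of the averages of $h$ over $Q_r(z)$, $r\le\ell$. Then, for $z\in\Z^d\cap Q_{5L}$,
\[
\Os\hat u(z)\le\sum\nolimits_{Q_\ell(z)}|D\hat u|,\qquad\Os\hat u(z)^p\lesssim\F(\hat u;Q_\ell(z)),\qquad\Os\hat u(z)\le2\rho(z)^{2d}h^*(z).
\]
\end{lemma}

\begin{lemma}[Higher integrability]\label{lem:meyers}
There is $q=q(d,p,\lambda)>p$ with the following property. If the cloud is regular, $\ell_1^2\le N\le L$, and $u$ is $p$-harmonic in $Q_{4N}$, then
\[
\Bigl(\fint_{Q_{3N}}(\Os\hat u)^q\Bigr)^{1/q}\lesssim\bigl(N^{-d}\F(\hat u;Q_{4N})\bigr)^{1/p}.
\]
\end{lemma}

\subsection{A concentration inequality}
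Let $K\ge1$, and let $\A$ be a non-empty set of $K$-Lipschitz functions on $\R^d$. We consider either the cloud $\eta$ and $1\le N\le8L$, or the cloud $\eta_M$ with $N=M=8L$ an integer. Set
\[
\Phi(\A):=\inf\{\F(g+\beta;Q_N)\ |\ g\in\A,\ |\beta|\le K\},
\]
where $\beta$ vanishes off the cloud, and is periodic in the second case. The infimum can be taken over a countable dense subset of $\A$ and over rational values of $\beta$. Thus $\Phi(\A)$ is measurable, and a function $g+\beta$ with energy at most $\Phi(\A)+1$ can be chosen jointly measurable in the point and in the cloud. We call it an \emph{almost minimizer}.

\begin{lemma}\label{lem:conc}
Let $\{\A_i\}_{i\in I}$ be a finite deterministic family of such sets. Then, both with overwhelming probability and in expectation,
\[
\max_{i\in I}|\Phi(\A_i)-\E\Phi(\A_i)|\lesssim K^p\bigl(N^d(1+\log\#I)\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
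The variable $\Phi(\A_i)$ depends on the independent configurations in at most $CN^d$ unit cubes. Let $\Phi^\circ(\A_i)$ be its value after emptying the unit cubes that contain more than $\ell$ points. If the configuration in one unit cube is changed, we may keep $g$, keep $\beta$ at the other points, and put $\beta=0$ at the new ones. Hence $\Phi^\circ(\A_i)$ changes by at most $CK^p\ell^2$. By the bounded differences inequality \cite{McD},
\[
\mathbb P\bigl(|\Phi^\circ(\A_i)-\E\Phi^\circ(\A_i)|>t\bigr)\le2\exp\bigl(-ct^2K^{-2p}\ell^{-4}N^{-d}\bigr).
\]
We take $t=CK^p\ell^2(N^d(\ell+\log\#I))^{1/2}$ and sum over $i$. Finally, no cube is emptied with overwhelming probability, and all the variables $\Phi(\A_i)$ and $\Phi^\circ(\A_i)$ are bounded by $CK^p$ times the number of edges. So the exceptional events contribute at most $CK^p$ to each expectation.
\end{proof}

\section{The main results}\label{sct:3}
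Recall that $d\ge2$, $1<p<\infty$, $\lambda>\lambda_c$, and that $\Xi$ is defined by \eqref{eq:Xi}. By homogeneity it suffices to consider unit vectors $\xi$.

\begin{theorem}[Optimal rate]\label{thm:rate}
We have $\Xi>0$. There are $c,C>0$, depending only on $d,p,\lambda$, such that for all $T\ge C$ and $|\xi|=1$
\[
\frac cT\ \le\ \frac{\E\,\m(\xi;Q_T)}{T^d}-\Xi\ \le\ \E\Bigl|\frac{\m(\xi;Q_T)}{T^d}-\Xi\Bigr|\ \le\ \frac{C(\log T)^C}{T}.
\]
\end{theorem}

By strict convexity, all minimizers $w$ of $\m(\xi;Q_T)$ agree on the unbounded component of $\eta$. Let $\bar w_T(x)$ be the value of $w$ at the point of this component closest to $x$.

\begin{theorem}[Oscillation of minimizers]\label{thm:osc}
Let $\gamma>0$ satisfy $\gamma\ge1-d/4$. There is $C=C(d,p,\lambda,\gamma)$ such that for $T\ge C$, $|\xi|=1$ and $y\in\R^d$ with $1\le|y|\le T$
\[
\frac1{T^d}\,\E\int_{Q_T\cap(Q_T-y)}|\bar w_T(x+y)-\bar w_T(x)-\xi\cdot y|\d x\le C(\log T)^C\Bigl(|y|^\gamma+|y|\,T^{-1/\max\{2,p\}}\Bigr).
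\]
\end{theorem}

\begin{remark}\rm
The last term can be dropped when $|y|\le T^{1/\max\{2,p\}}$. For $d\ge4$ every $\gamma>0$ is allowed, which matches the linear case \cite{AV} on the scale of powers. For $d=2,3$ the exponent is not sharp, at least when $p=2$, but it suffices for Theorem \ref{thm:rate}.
\end{remark}

Both theorems are proved in Section \ref{sct:5}. They use the following bound, proved in Section \ref{sct:4}.

\begin{theorem}[Regularity]\label{thm:lip}
With probability at least $1-C\exp(-c(\log L)^2)$, every function $u$ that is $p$-harmonic in $Q_L$ satisfies
\[
|u(x)-u(y)|^p\le C(\log L)^C\,L^{-d}\F(u;Q_L)\qquad\text{for all edges $(x,y)$ with }x\in Q_{L/2}.
\]
\end{theorem}

\section{Proof of the regularity theorem}\label{sct:4}
\subsection{Preliminary lemmas}
We need two deterministic facts, which are proved in the Appendix. The first is a form of the Lipschitz truncation of \cite{AF}.

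\begin{lemma}\label{lem:trunc}
Let $q>1$, $N\ge C$, $K\ge1$ and $\int_{Q_{2N}}(\Os w)^q\le N^d$. There is $v$ with $[v]\le CK$ that coincides with $w$ in $Q_{3N/2}$ outside at most $CK^{-q}N^d$ cells. The constants may depend on $q$.
\end{lemma}

\begin{lemma}\label{lem:decay}
There is $\beta_0\in(0,1)$ such that, if $\operatorname{div}(|\nabla v|^{p-2}\nabla v)=0$ in $Q_1$ and $a$ is affine, then $\|\nabla v-\nabla a\|_{C^{0,\beta_0}(Q_{1/4})}\le C\|v-a\|_{L^p(Q_1)}$.
\end{lemma}

We also use the global Meyers estimate \cite[Chapter 6]{Gi}, \cite{KK}. It states that if $v$ minimizes $\int_P|\nabla v|^p$ in a cube $P$ with boundary datum $g$, then $\|\nabla v\|_{L^q(P)}\le C\|\nabla g\|_{L^q(P)}$ for all $q>p$ close enough to $p$. We fix $q$ for which both this and Lemma \ref{lem:meyers} hold.

\subsection{A first rate of convergence}
We start with a quantitative liminf inequality.

\begin{proposition}\label{prop:lower}
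Let $\ell_1^2\le N\le L$, $T=N^{1/2}$ and $r=N^{3/4}$. With overwhelming probability, every $w$ with $\int_{Q_{2N}}(\Os w)^q\le N^d$ satisfies
\[
\F(w;Q_N)\ge\int_{Q_N}\mu_T(\nabla\chi_r*w)\d x-\Lambda N^{d-\alpha}.
\]
\end{proposition}

\begin{proof}
Set $R=N^{1/4}$, and let $K_0$ be a large constant.

\smallskip
\textbf{Step one:} \textit{a deterministic profile}. Let $g_0$ be a fixed $K_0$-Lipschitz function. Let $\A(g_0)$ be the set of $K_0$-Lipschitz functions $g$ with $|g-g_0|\le K_0R$ in $Q_{2N}$. We claim that
\begin{equation}\label{eq:annealed}
\E\Phi(\A(g_0))\ge\int_{Q_N}\mu_T(\nabla\chi_r*g_0)\d x-CN^{d-1/4}.
\end{equation}
Let $V(\cdot\,;\eta)$ be an almost minimizer. For $x_0\in Q_{N-4r}$ put $\xi=\nabla\chi_r*g_0(x_0)$ and
\[
W(x;\eta):=\int\chi_r(y)\,V(x+x_0+y;\eta+x_0+y)\d y-\chi_r*g_0(x_0).
\]
Then $[W]\le C$. Since $|\nabla^2\chi_r*g_0|\le C/r$, we have $|W-a_\xi|\le C(R+T^2/r)\le CR$ in $Q_{2T}$. We interpolate between $W$ and $a_\xi$ with a cut-off in a layer of width $R$ along $\partial Q_T$. This gives a competitor for $\m(\xi;Q_T)$ with bounded differences. By Jensen's inequality and stationarity,
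\[
T^d\mu_T(\xi)\le\E\F(W;Q_T)+CRT^{d-1}\le\int\chi_r(y)\,\E\F(V;Q_T(x_0+y))\d y+CRT^{d-1}.
\]
We integrate in $x_0$ and divide by $T^d$. Since $R/T=r/N=N^{-1/4}$, we obtain \eqref{eq:annealed}.

\smallskip
\textbf{Step two:} \textit{functions with $[v]\le1$}. We may assume $v(0)=0$. Label $v$ by the integer parts of $v(k)/R$, $k\in R\Z^d\cap Q_{3N}$. Neighbouring entries differ by at most $C$, so there are at most $\exp(C(N/R)^d)$ labels. For each label choose a function $v_0$ carrying it, and let $g_0=\chi*v_0$. If $v$ has the same label, then $\chi*v\in\A(g_0)$ and $|v-\chi*v|\le K_0$, so that $\F(v;Q_N)\ge\Phi(\A(g_0))$. Moreover $|\nabla\chi_r*(v-g_0)|\le CR/r$ in $Q_N$. Since $R^{-d/2}\le N^{-1/4}$, Lemma \ref{lem:conc} and \eqref{eq:annealed} give, with overwhelming probability and for all such $v$,
\begin{equation}\label{eq:lipcase}
\F(v;Q_N)\ge\int_{Q_N}\mu_T(\nabla\chi_r*v)\d x-\Lambda N^{d-1/4}.
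\end{equation}

\smallskip
\textbf{Step three:} \textit{truncation}. Let $v$ be given by Lemma \ref{lem:trunc} with $K=N^{1/(8p)}$. On a regular cloud, $\F(v;Q_N)\le\F(w;Q_N)+\Lambda K^{p-q}N^d$. By H\"older's inequality, $\int_{Q_{5N/4}}(\Os(v-w))^p\le CK^{p-q}N^d$. As $\mu_T^{1/p}$ is a bounded seminorm, replacing $v$ by $w$ changes the integral in \eqref{eq:lipcase} by at most $CK^{(p-q)/p}N^d$. We conclude by applying \eqref{eq:lipcase} to $v/(CK)$.
\end{proof}

\begin{proposition}\label{prop:first}
We have $\Xi>0$. For all large $T$ and $M$, and all $\xi$,
\begin{equation}\label{eq:first}
\mu_T(\xi)\le(\Xi+CT^{-\alpha})|\xi|^p,\qquad\bigl|\mu^\#_M(\xi)-\Xi|\xi|^p\bigr|\le CM^{-\alpha}|\xi|^p.
\end{equation}
Moreover, if $C\le S\le L$, then with overwhelming probability
\begin{equation}\label{eq:upperwop}
\m(\xi;Q_S)\le(\Xi+\Lambda S^{-\alpha})|\xi|^pS^d\qquad\text{for all }\xi.
\end{equation}
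\end{proposition}

\begin{proof}
Let $|\xi|=1$. Dividing $Q_M$ into $2^d$ cubes and gluing minimizers gives $\mu^\#_M\le\mu_{M/2}$.

Next divide $Q_M$ into $8^d$ cubes of side $N=L=M/8$. The previous results apply to $\eta_M$ around each of them. Let $u$ be a minimizer of slope $\xi$. With overwhelming probability $\hat u$ is defined and has slope $\xi$, and $\F(\hat u;Q_M)\le\F(a_\xi;Q_M)\lesssim M^d$. By \eqref{eq:osc}, the third bound of Lemma \ref{lem:ext}, H\"older's inequality and the maximal inequality,
\[
1=\Bigl|\fint_{Q_M}\nabla\chi*\hat u\Bigr|\le C\bigl(M^{-d}\F(u;Q_M)\bigr)^{1/p}.
\]
Thus $\mu_{M/2}(\xi)\ge\mu^\#_M(\xi)\ge c$, and $\Xi>0$. Now let $T=N^{1/2}$ and $r=N^{3/4}$. Lemma \ref{lem:meyers}, Proposition \ref{prop:lower} and Jensen's inequality give, with overwhelming probability,
\[
\F(u;Q_M)\ge\int_{Q_M}\mu_T(\nabla\chi_r*\hat u)\d x-\Lambda M^{d-\alpha}\ge M^d\mu_T(\xi)-\Lambda M^{d-\alpha}.
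\]
Taking expectations and decreasing $\alpha$, we find for $M=8T^2$
\[
\Xi\le\mu_T(\xi)\le\mu^\#_M(\xi)+CM^{-\alpha}\le\mu_{4T^2}(\xi)+CM^{-\alpha}.
\]
Iterating $T\mapsto4T^2$ proves \eqref{eq:first}.

For \eqref{eq:upperwop}, divide $Q_S$ into equal cubes $P$ of side $T$ comparable to $S^{1/2}$, and use \eqref{eq:subadd}. On a regular cloud $\m(\xi;P)\le\Lambda T^d$. The variables $\min\{\m(\xi;P),\Lambda T^d\}$ split into $2^d$ families of independent ones. Hoeffding's inequality and \eqref{eq:first} give \eqref{eq:upperwop} on a $1/S$-net of the unit sphere. The seminorm property extends it to all $\xi$.
\end{proof}

\subsection{Comparison with the continuum equation}

\begin{proposition}\label{prop:approx}
Let $\ell_1^2\le N\le L$. With overwhelming probability, for every $u$ that is $p$-harmonic in $Q_{4N}$ there is a solution of $\operatorname{div}(|\nabla v|^{p-2}\nabla v)=0$ in $Q_N$ such that
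\[
\Bigl(\fint_{Q_N}|\hat u-v|^p\Bigr)^{1/p}\lesssim N^{1-\alpha}\bigl(N^{-d}\F(\hat u;Q_{4N})\bigr)^{1/p}.
\]
\end{proposition}

\begin{proof}
By homogeneity we may assume $\F(\hat u;Q_{4N})=N^d$. Let $r=N^{3/4}$ and $g=\chi_r*\hat u$. Let $v$ minimize $\int_{Q_N}|\nabla v|^p$ with $v=g$ outside $Q_N$. By Lemma \ref{lem:meyers} and the global Meyers estimate,
\begin{equation}\label{eq:Lq}
\int_{Q_{2N}}\bigl((\Os\hat u)^q+|\nabla g|^q+|\nabla v|^q\bigr)\d x\lesssim N^d.
\end{equation}

We build a competitor for $\hat u$. Let $t=N^{1-1/(8d)}$, $S=N^{1/2}$ and $v_t=\chi_t*v$. By \eqref{eq:Lq}, $S|\nabla^2v_t|\lesssim(S/t)(N/t)^{d}\le N^{-1/4}$ in $Q_N$. Let $\theta$ be a cut-off equal to $1$ in $Q_{N-2t}$ and to $0$ outside $Q_{N-t}$, with $|\nabla\theta|\le C/t$. Let $P$ range over the cubes of a grid of side $S$ that are contained in $Q_{N-3t}$. Denote by $\xi_P$ the mean of $\nabla v_t$ on $P$, and by $v_P$ a minimizer of $\m(\xi_P;P)$. Set
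\[
w:=\hat u+\theta(v_t-\hat u)+\sum\nolimits_P(v_P-a_{\xi_P})\mathbf 1_P.
\]
On edges starting in $P$ we have $|Dw-Dv_P|\lesssim N^{-1/4}$. By \eqref{eq:upperwop} and Jensen's inequality, the energy of $w$ in $\bigcup P$ is at most $\Xi\int_{Q_N}|\nabla v|^p+\Lambda N^{d-\alpha}$.

The rest of $Q_N$ lies in a boundary layer of width $Ct$. There $|Dw|\le C(\Os\hat u+\Os v_t+t^{-1}|v_t-\hat u|)$, where the right-hand side is evaluated at any point of the cell from which the edge starts. The integral of the $q$-th power of this function over the layer is $\lesssim N^d$. Indeed, write $v_t-\hat u=(v_t-v)+(v-g)+(g-\hat u)$, and use \eqref{eq:Lq}, $r\le t$, and Poincar\'e's inequality for $v-g$ in the layer. By H\"older's inequality the layer carries energy $\lesssim(t/N)^{1-p/q}N^d$.

Since $\hat u$ is $p$-harmonic, Proposition \ref{prop:lower} and \eqref{eq:Xi} yield
\[
\Xi\int_{Q_N}|\nabla g|^p-\Lambda N^{d-\alpha}\le\F(\hat u;Q_N)\le\F(w;Q_N)\le\Xi\int_{Q_N}|\nabla v|^p+\Lambda N^{d-\alpha}.
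\]
As $\Xi>0$, the equation for $v$ gives $\fint_{Q_N}(|\nabla g|+|\nabla v|)^{p-2}|\nabla g-\nabla v|^2\lesssim N^{-\alpha}$. Hence $\fint_{Q_N}|\nabla g-\nabla v|^p\lesssim N^{-\alpha}$, by H\"older's inequality and with a smaller $\alpha$ if $p<2$. Poincar\'e's inequality and $\fint_{Q_N}|\hat u-g|^p\lesssim r^p$ conclude the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lip}}
By stationarity and a union bound, it suffices to estimate $Du$ on edges starting in $Q_1$, for $u$ that is $p$-harmonic in $Q_{L/3}$. On these edges $Du=D\hat u$, since a function that is $p$-harmonic on a finite component is constant there.

For a power $N$ of $3$, let $\|w\|_N^p$ be the mean of $\sup_{Q_1(z)}|w|^p$ over the cells of $Q_N$, and set
\[
X(N)=\frac1N\min_{a\text{ affine}}\|\hat u-a\|_N,\qquad Y(N)=\frac1N\min_{c\in\R}\|\hat u-c\|_N .
\]
Let $\ell^k\le N\le L/100$, with $k$ a large constant. The Caccioppoli inequality \eqref{eq:cacc} gives $N^{-d}\F(\hat u;Q_{4N})\lesssim Y(9N)^p$. Take $v$ from Proposition \ref{prop:approx}, and apply Lemma \ref{lem:decay} in $Q_N$ with the function $a$ that is optimal for $X(9N)$. For $\vartheta\le1/9$ a fixed power of $1/3$, the tangent $a'$ to $v$ at $0$ satisfies
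\[
\sup_{Q_{\vartheta N}}|v-a'|\le C\vartheta^{1+\beta_0}N\bigl(X(9N)+\Lambda N^{-\alpha}Y(9N)\bigr),\qquad|\nabla a'|\lesssim Y(9N).
\]
The norm $\|\hat u-a'\|_{\vartheta N}$ exceeds the averaged $L^p$ norm by at most that of $\Os(\hat u-a')$, which is $\lesssim Y(9N)$. Choosing first $\vartheta$ small and then $k$ large, we obtain
\[
X(\vartheta N)\le\tfrac12X(9N)+N^{-\alpha/2}Y(9N).
\]

Let $X_i,Y_i$ be the values at $N_i=(\vartheta/9)^iN_0$, where $N_0\le L/20$ is comparable to $L$. The slopes of the optimal affine functions at consecutive scales differ by at most $C(X_i+X_{i+1})$. Hence $Y_i\le C(Y_0+\sum_{j\le i}X_j)$. Summing the recursion over the admissible scales gives
\[
\sum\nolimits_jX_j\le2Y_0+C\ell^{-k\alpha/2}\max\nolimits_jY_j .
\]
For large $L$ it follows that $\max_jY_j\le CY_0$. By Poincar\'e's inequality and Lemma \ref{lem:ext}, $Y_0^p\lesssim L^{-d}\F(u;Q_{L/3})$. The last scale is at most $C\ell^k$, so $|D\hat u|\lesssim Y_0$ on the edges starting in $Q_1$. \qed

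\section{Proof of the optimal rate}\label{sct:5}
We fix a large dyadic $T$. Let $M=8L$ be a fixed integer power of $T$, so large that $M\geq T^2$ and the error $CM^{-\alpha}$ in \eqref{eq:first} is at most $T^{-4}$. From now on $\Lambda$ is therefore of the form $C(\log T)^C$. All estimates are uniform in the unit vector $\xi$.

\subsection{The periodic corrector}
With overwhelming probability, $\eta_M$ is regular around each of the $8^d$ subcubes of $Q_M$ and, by Theorem \ref{thm:lip}, all minimizers of unit slope have differences $\lesssim1$. Let $\Omega_0$ be the event that this holds for a set of translates of $\eta_M$ of positive measure. It is translation invariant and has overwhelming probability. Unless stated otherwise, we work in this section on the cloud
\[
\omega:=\eta_M\ \text{ on }\Omega_0,\qquad\omega:=\emptyset\ \text{ otherwise}.
\]
On $\Omega_0$ it coincides with $\eta$ in $Q_M$, so the replacement has a negligible effect on $\mu_M^\#$ and on the cell problems in $Q_T$. Every unit cube contains $\lesssim1$ points of $\omega$.

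On $\Omega_0$, two minimizers of slope $\xi$ have the same differences. By Lemma \ref{lem:ext} their extensions differ by a constant. We denote by $u=a_\xi+\varphi$ the extension for which $\varphi$ has mean zero on $Q_M$, and we put $\varphi=0$ off $\Omega_0$. Then $u$ is a minimizer, $[\varphi]\lesssim1$, and $\varphi$ is \emph{covariant}: $\varphi(x+y;\omega+y)=\varphi(x;\omega)$. We also set $g:=\chi*\varphi$. This function is covariant and $\Lambda$-Lipschitz, $|g-\varphi|\lesssim1$, and $\E g(x)=0$.

For a periodic random function $G$ on edges, let $\langle G\rangle:=M^{-d}\,\E\sum_{Q_M}G$. If $G$ is covariant, stationarity gives
\begin{equation}\label{eq:campbell}
\E\sum\nolimits_{\R^d}\theta(x)G(x,y)=\langle G\rangle\int\theta\d x
\end{equation}
for deterministic $\theta$. For every periodic $\psi$ the Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
\sum\nolimits_{Q_M}f'(Du)D\psi=0 .
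\end{equation}

Let $J:=\langle f'(Du)(y-x)\rangle$. If $\sigma$ is deterministic and $v$ is a random function of slope $\xi+\sigma$, then \eqref{eq:EL} gives
\[
\langle\B(Dv,Du)\rangle=\langle f(Dv)\rangle-\mu^\#_M(\xi)-J\cdot\sigma\ge\mu^\#_M(\xi+\sigma)-\mu^\#_M(\xi)-J\cdot\sigma,
\]
with equality for minimizers. In particular the right-hand side is non-negative. Taking $|\sigma|=T^{-2}$ and using \eqref{eq:first}, we get $|J-p\Xi\xi|\le CT^{-2}$. Using \eqref{eq:first} again, we conclude that for every such $v$
\begin{equation}\label{eq:coercive}
\langle\B(Dv,Du)\rangle\ge c|\sigma|^2-CT^{-2}(1+|\sigma|^p)\qquad\text{if }p\ge2 .
\end{equation}

\subsection{Copying the corrector of an independent cloud}
For a periodic $\psi$ with Fourier coefficients $c_k(\psi)=\fint_{Q_M}\psi e^{-ik\cdot x}\d x$, $k\in\frac{2\pi}M\Z^d$, define the seminorms
\[
\Nn_s(\psi)^2:=\sum\nolimits_k\min\{1,s^2|k|^2\}\,|c_k(\psi)|^2 .
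\]
If $\psi$ is covariant, Parseval's identity gives
\begin{equation}\label{eq:incr}
\E|\psi(x+y)-\psi(x)|^2\le4\,\E\Nn_s(\psi)^2\qquad\text{for }|y|\le s .
\end{equation}
Let $\omega'$ be an independent copy of $\omega$, and let $g'=g(\cdot\,;\omega')$. Edges, energies and $u$ still refer to $\omega$. Expectations are taken over both clouds, and covariance refers to their simultaneous translation.

\begin{lemma}[Copying lemma]\label{lem:copy}
For each dyadic $R\le T$ there is a periodic covariant function $\psi=\psi_R(x;\omega,\omega')$ such that
\begin{itemize}
\item[a)] $[\psi]\lesssim1$, and $|\psi-g'|\lesssim R$ everywhere;
\item[b)] $\Nn_s(\psi)\le1+\Nn_s(g')$ for all dyadic $s\le T$;
\item[c)] $\fint_{Q_M}|\psi-g'|^2\le C(1+\Nn_R(g')^2)$;
\item[d)] $\langle\B(D(a_\xi+\psi),Du)\rangle\lesssim R^{-d/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $K\lesssim1$ such that $g$ is $(K-1)$-Lipschitz and $|g-\varphi|\le K$. We attach a label to each periodic $(K-1)$-Lipschitz function $g_1$ of mean zero. It consists of the real and imaginary parts of $c_k(g_1)$ for $|k|\le1/R$, rounded down to multiples of $M^{-d}$, and of the integer parts of $\Nn_s(g_1)$ for dyadic $s\le T$. The set $I$ of labels satisfies $\log\#I\lesssim(M/R)^d$. Let $\A_i$ be the set of functions $a_\xi+g_1$ with $g_1$ of label $i$, and let $i(\omega)$ be the label of $g(\cdot\,;\omega)$.

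The function $u$ is admissible for $\Phi(\A_{i(\omega)})$, so this infimum, computed on $\omega$, equals $\F(u;Q_M)$. Write $\overline\Phi(i)=\E\Phi(\A_i)$ for deterministic $i$. By Lemma \ref{lem:conc},
\[
\E\,\overline\Phi(i(\omega'))=\E\,\overline\Phi(i(\omega))\le\E\F(u;Q_M)+\Lambda M^dR^{-d/2}.
\]
Let $a_\xi+\psi$, with $\psi=g_1+\beta$, be an almost minimizer of $\Phi(\A_{i(\omega')})$ on the cloud $\omega$. By independence its expected energy is at most $\E\,\overline\Phi(i(\omega'))+1$. By \eqref{eq:EL}, its energy exceeds that of $u$ by exactly $\sum_{Q_M}\B(D(a_\xi+\psi),Du)$. This proves d).

Since $\psi=g_1$ almost everywhere, and $g_1$ has the same label as $g'$, we get b). The coefficients of $g_1-g'$ with $|k|\le1/R$ have absolute sum at most $C$. The squares of the others add up to at most $\Nn_R(g_1-g')^2$. This gives c). For a), convolve $g_1-g'$ with the rescaling by $R$ of a Schwartz function of integral one whose Fourier transform is supported in $B_1$. The result is bounded by $C$, and it differs from $g_1-g'$ by at most $CKR$.

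Finally, replace $\psi$ by $\fint_{Q_M}\psi(x+y;\omega+y,\omega'+y)\d y$. This function is covariant, and a)--d) are preserved by convexity and by the covariance of $g'$ and $Du$.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $0<\gamma\le1/2$ and $\gamma\ge1-d/4$. Then $\E\Nn_r(g)^2\lesssim r^{2\gamma}$ for all dyadic $r\le T$, with constants that also depend on $\gamma$.
\end{proposition}

\begin{proof}
Set $\kappa(r):=1+\E\Nn_r(g)^2$. Fix dyadic $R\le r\le T$, and let $\psi=\psi_R$ and $\sigma:=\nabla\chi_r*g'(0)$. Note that $\sigma$ depends only on $\omega'$, and $|\sigma|\lesssim1$.

\smallskip
\textbf{Step one:} \textit{a function of slope $\xi+\sigma$}. We translate $\omega$ but not $\omega'$, and define
\[
W(x):=\int_{\R^d}\chi_r(x+z)\bigl(\psi(x+z;\omega+z,\omega')-g'(x+z)\bigr)\d z .
\]
Since $\omega$ is periodic, so is $W$. Thus $v:=a_{\xi+\sigma}+W$ has slope $\xi+\sigma$. On an edge $(x,y)$ of $\omega$ we have $Dv=G+Z$, where
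\begin{align*}
G&:=\int\chi_r(x+z)\,D(a_\xi+\psi)(x+z,y+z;\omega+z,\omega')\d z,\\
Z&:=\sigma\cdot(y-x)-\chi_r*g'(y-x)+\chi_r*g'(0)\\
&\qquad+\int\bigl(\chi_r(y+z)-\chi_r(x+z)\bigr)\bigl(\psi(y+z;\omega+z,\omega')-g'(y+z)\bigr)\d z .
\end{align*}
For fixed $z$ the pair $(\omega+z,\omega')$ has the same law as $(\omega,\omega')$, and $Du(x,y;\omega)=Du(x+z,y+z;\omega+z)$. By Jensen's inequality, \eqref{eq:campbell} and d),
\[
\langle\B(G,Du)\rangle\le M^{-d}\int\E\sum\nolimits_{Q_M+z}\chi_r(x)\,\B(D(a_\xi+\psi),Du)\d z=\langle\B(D(a_\xi+\psi),Du)\rangle\lesssim R^{-d/2}.
\]
The first line of $Z$ is $\lesssim1/r$, because $|\nabla^2\chi_r*g'|\lesssim1/r$. Since $[\psi-g']\lesssim1$, for every $x'$ in the cell of $x$ we have
\[
Z^2\lesssim r^{-2}\Bigl(1+\fint_{B_{Cr}(-x')}|\psi(x'+z;\omega+z,\omega')-g'(x'+z)|^2\d z\Bigr).
\]
By covariance and c), the integrand has expectation at most $C\kappa(R)$ for all fixed $x'$ and $z$. Hence $\langle Z^2\rangle\lesssim\kappa(R)/r^2$. By a) we also have $|G|+|Z|\lesssim1$.

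\smallskip
\textbf{Step two:} \textit{the slope is small}. We claim that
\begin{equation}\label{eq:sigma}
\E|\sigma|^2\lesssim R^{-d/2}+\kappa(R)/r^2 .
\end{equation}
If $p\ge2$, then $\B(Dv,Du)\lesssim\B(G,Du)+Z^2$ by \eqref{eq:tri}. We apply \eqref{eq:coercive} conditionally on $\omega'$, and note that $T^{-2}\le\kappa(R)/r^2$.

If $p<2$, then $|G-Du|^2\lesssim\B(G,Du)$, because $|G|+|Du|\lesssim1$. The function $v-u$ has slope $\sigma$. Hence, by \eqref{eq:first} and H\"older's inequality,
\[
c|\sigma|^2\le\mu^\#_M(\sigma)^{2/p}\lesssim M^{-d}\,\E\Bigl[\sum\nolimits_{Q_M}|G-Du+Z|^2\ \Big|\ \omega'\Bigr].
\]
In both cases \eqref{eq:sigma} follows from Step one.

\smallskip
\textbf{Step three:} \textit{iteration}. The Fourier transform of $\chi$ is at least $\cos1$ in $B_1$. By stationarity and \eqref{eq:sigma},
\[
\tau(r):=r^2\,\E\sum_{|k|\le1/r}|k|^2|c_k(g)|^2\le Cr^2\,\E|\sigma|^2\lesssim r^2R^{2\gamma-2}+\kappa(R).
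\]
We split the frequencies $|k|\le1$ into dyadic shells, and use $|\nabla g|\lesssim1$ for the others. This gives $\kappa(r)\le\Lambda+4\sum_{s\le r}\tau(s)$, with $s$ dyadic.

Let $\Theta_0:=\max_{r\le T}r^{-2\gamma}\kappa(r)$, and let $n$ be dyadic. We choose $R=s/n$ if $s\ge n$, and $R=1$ otherwise. Since $\kappa(1)\lesssim1$, we obtain $\tau(s)\lesssim s^{2\gamma}(n^2+n^{-2\gamma}\Theta_0)$. Therefore
\[
\Theta_0\le\Lambda\,(n^2+n^{-2\gamma}\Theta_0),
\]
with $\Lambda$ independent of $n$. The smallest dyadic $n$ with $n^{2\gamma}\ge2\Lambda$ gives $\Theta_0\lesssim1$.
\end{proof}

Averaging over the second cloud removes the profile, and produces correctors of small amplitude.

\begin{corollary}\label{cor:loc}
For dyadic $R\le T$, the function $\varphi_R:=\E[\psi_R\,|\,\omega]$ is periodic and covariant. For $|y|\le CT$ it satisfies
\begin{gather*}
[\varphi_R]\lesssim1,\qquad|\varphi_R|\lesssim R,\qquad\langle\B(D(a_\xi+\varphi_R),Du)\rangle\lesssim1/R,\\
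\E|\varphi_R(x)|^2\lesssim R,\qquad\E|\varphi_R(x+y)-\varphi_R(x)|^2\lesssim1+|y| .
\end{gather*}
\end{corollary}

\begin{proof}
Since $\E g'(x)=0$, we also have $\varphi_R=\E[\psi_R-g'\,|\,\omega]$. Now apply Jensen's inequality to a)--d), and use \eqref{eq:incr} and Proposition \ref{prop:growth} with $\gamma=1/2$.
\end{proof}

\subsection{The excess of the cell problem}
Let $1\le S\le T$ and $Q=Q_S$. Let $v$ be a random competitor for $\m(\xi;Q)$. Then $\sum_Qf'(Du)D(v-a_\xi)=0$, since $u$ is $p$-harmonic. Moreover $\E\sum_Qf'(Du)D\varphi=0$, by \eqref{eq:campbell} and \eqref{eq:EL}. Hence
\begin{equation}\label{eq:identity}
\E\sum\nolimits_Q\B(Dv,Du)=\E\F(v;Q)-S^d\mu^\#_M(\xi).
\end{equation}
The left-hand side is thus smallest when $v$ is a minimizer $w$ of $\m(\xi;Q)$. We call this value the \emph{excess} $\mathcal E(\xi,S)$. By the choice of $M$,
\begin{equation}\label{eq:excess}
\bigl|\mathcal E(\xi,S)-S^d(\mu_S(\xi)-\Xi)\bigr|\le CS^{d-1}.
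\end{equation}
The excess also controls the fluctuations of the cell problem.

\begin{lemma}\label{lem:fluct}
We have $\E|\m(\xi;Q_S)-\Xi S^d|\lesssim S^{d-1}+\mathcal E(\xi,S)$.
\end{lemma}

\begin{proof}
\textbf{Step one:} \textit{a martingale inequality}. Let $X$ be an integrable function of $n$ independent variables. Let $X^i$ be its value when the $i$-th variable is resampled. For every $K>0$,
\begin{equation}\label{eq:mart}
\E|X-\E X|\le K\sqrt n+2\sum\nolimits_i\E(X^i-X-K)_+ .
\end{equation}
Indeed, $X-\E X$ is the sum over $i$ of the conditional expectations of $X-X^i$ given the first $i$ variables. Split $X-X^i$ into its truncation at $\pm K$ and a remainder. The truncation changes sign when the two copies of the $i$-th variable are exchanged, so it produces martingale differences bounded by $K$. The remainders have symmetric laws and give the last term.

\smallskip
\textbf{Step two:} \textit{resampling a cell}. Let $U=\{x\,|\,\dist(x,\R^d\setminus Q)\le2\lambda\}$. On $\Omega_0$ we define $w^*:\R^d\to\R$ as $a_\xi$ on $U$, as $w$ on the components that meet $U$, and as $\hat w$ elsewhere. It is again a minimizer. For $z\in\Z^d$ let $\B_z:=\sum_{Q\cap Q_{C\ell}(z)}\B(Dw,Du)$. We claim that
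\begin{equation}\label{eq:wstar}
\Os w^*(z)^p\lesssim1+\F(w;Q_{C\ell}(z))\lesssim1+\B_z .
\end{equation}
The second inequality follows from \eqref{eq:tri}. The first holds for $\hat w$ by Lemma \ref{lem:ext}. If $w^*(x)\ne\hat w(x)$, then $x$ lies in $U$ or in a small component meeting $U$, and $|w^*(x)-a_\xi(x)|\le\ell$ by the maximum principle. Within distance $C\ell$ of $x$ there is a point at distance $3\ell$ from $Q$, and there $|\hat w-a_\xi|\le2\ell$. Summing $\Os\hat w$ along the segment between the two points bounds $|\hat w(x)-a_\xi(x)|$, and \eqref{eq:wstar} follows.

Now $X=\m(\xi;Q)$, computed on $\eta$, depends on $n\le CS^d$ cells. If the cell $z$ is resampled, $w^*$ remains admissible. Hence $X^z-X\le\Lambda(1+\B_z)$ on $\Omega_0$, provided that the new cell has at most $\ell$ points. The remaining event gives a negligible contribution. By \eqref{eq:mart} with $K=\Lambda$, we get $\E|X-\E X|\lesssim S^{d/2}+\mathcal E(\xi,S)$. We conclude by \eqref{eq:excess}, since $d/2\le d-1$.
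\end{proof}

\subsection{Fixing the boundary values}\label{sbsct:fix}
Let $S\le T$ be dyadic, $Q=Q_S$, and $t(x):=1+\dist(x,\R^d\setminus Q)$. Note that
\begin{equation}\label{eq:log}
\int_Q\frac{\d x}{t(x)}\lesssim S^{d-1}.
\end{equation}
At distance $R$ from the boundary we use the corrector $\varphi_R$. Choose smooth functions $\theta_R\ge0$, for dyadic $R\le S$, with the following properties. Each $\theta_R$ is supported in $\{cR\le t\le CR\}\cap\{t>1+4\lambda\}$, and $R|\nabla\theta_R|+R^2|\nabla^2\theta_R|\le C$. The sum $\theta=\sum_R\theta_R$ is at most $1$, and equals $1$ where $t\ge C$. Then
\[
v:=a_\xi+\sum\nolimits_R\theta_R\varphi_R
\]
is a competitor for $\m(\xi;Q)$. On an edge $(x,y)$ we write $Dv=G+Z$, where now
\[
G:=(1-\theta(x))Da_\xi+\sum\nolimits_R\theta_R(x)D(a_\xi+\varphi_R),\qquad Z:=\sum\nolimits_R\varphi_R(y)D\theta_R .
\]
Corollary \ref{cor:loc} gives $|G|+|Z|\lesssim1$. Together with convexity, \eqref{eq:campbell} and \eqref{eq:log}, it also gives
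\begin{equation}\label{eq:G}
\E\sum\nolimits_Q\B(G,Du)\lesssim S^{d-1}.
\end{equation}
The error $Z$ is described by the vector field $H:=\sum_R\varphi_R\nabla\theta_R$. By the pointwise bounds in Corollary \ref{cor:loc},
\begin{equation}\label{eq:ZH}
|Z(x,y)-H(x')\cdot(y-x)|\lesssim1/t(x)\qquad\text{whenever }|x-x'|\le\sqrt d .
\end{equation}
By the mean-square bounds in the same corollary, if $t(x)$ and $t(x')$ are comparable and $|x-x'|\le Ct(x)$, then
\begin{equation}\label{eq:H}
\E|H(x)|^2\lesssim\frac1{t(x)},\qquad\E|H(x)-H(x')|^2\lesssim\frac{1+|x-x'|}{t(x)^2}.
\end{equation}

\subsection{Proof of the upper bound}
Define the finite quantity
\[
\Theta:=1+\sup\bigl\{S^{1-d}\mathcal E(\xi,S)\ \big|\ |\xi|=1,\ S\le T\text{ dyadic}\bigr\}.
\]

\begin{proposition}\label{prop:Theta}
We have $\Theta\lesssim1$.
\end{proposition}

\begin{proof}[Proof for $p\ge2$]
By \eqref{eq:tri}, $\B(Dv,Du)\lesssim\B(G,Du)+Z^2$. By \eqref{eq:ZH}, \eqref{eq:H} and \eqref{eq:log}, $\E\sum_QZ^2\lesssim S^{d-1}$. The claim follows from \eqref{eq:identity} and \eqref{eq:G}.
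\end{proof}

For $p<2$ an error $Z$ may cost $|Z|^p$ on an edge, which is too much. Instead of using $v$ as a competitor, we use it to test the equation of the minimizer $w$ of $\m(\xi;Q)$.

\begin{proof}[Proof for $p<2$]
Let $j:=f'(Dw)$. Since $2(p-1)\le p$, \eqref{eq:tri} gives
\begin{equation}\label{eq:j}
j^2\lesssim1+\B(Dw,Du).
\end{equation}
Let $P$ be a cube of side $s_P\ge1$ obtained from $Q$ by repeated bisection. Its mean flux is $J_P:=|P|^{-1}\sum_Pj(x,y)(y-x)$. We set $\bar J:=p\Xi\xi$.

\smallskip
\textbf{Step one:} \textit{mean fluxes}. We claim that, for every deterministic partition $\mathcal P$ of $Q$ into such cubes,
\begin{equation}\label{eq:flux}
\E\sum_{P\in\mathcal P}|P|\,|J_P-\bar J|^2\lesssim\Theta\sum_{P\in\mathcal P}s_P^{d-1}.
\end{equation}
Note that the last sum is at least $S^{d-1}$. If $v_\zeta$ minimizes $\m(\zeta;P)$, the equation for $w$ gives $\sum_PjDv_\zeta=|P|J_P\cdot\zeta$. Denoting by $f^*$ the Legendre transform of $f$, we obtain
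\[
|P|J_P\cdot\zeta\le\m(\zeta;P)+\sum\nolimits_Pf^*(j),
\]
with equality for $P=Q$ and $\zeta=\xi$. Let $\Delta(\zeta;P):=\bigl|\m(\zeta;P)-\Xi|\zeta|^p|P|\bigr|$. Summing over $P$, we find for any choice of vectors $\zeta_P$
\[
\sum_{P\in\mathcal P}|P|\bigl(J_P\cdot(\zeta_P-\xi)-\Xi|\zeta_P|^p+\Xi\bigr)\le\Delta(\xi;Q)+\sum_{P\in\mathcal P}\Delta(\zeta_P;P).
\]
We choose $\zeta_P$ among the at most $C\log T$ vectors $\xi\pm\delta e_i$, with $1/\delta\in[2,T]$ dyadic. For these vectors the bracket is at least $\pm\delta(J_P-\bar J)\cdot e_i-C\delta^2$. The best choice makes it at least $c\min\{1,|J_P-\bar J|^2\}-CT^{-2}$. We bound $\Delta(\zeta_P;P)$ by its sum over all the admissible vectors. By Lemma \ref{lem:fluct} and homogeneity, each term of this sum has expectation $\lesssim\Theta s_P^{d-1}$. This proves \eqref{eq:flux} with $\min\{1,|J_P-\bar J|^2\}$ in place of $|J_P-\bar J|^2$. Finally, by \eqref{eq:j},
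\[
|J_P-\bar J|^2\lesssim\min\{1,|J_P-\bar J|^2\}+|P|^{-1}\sum\nolimits_P\B(Dw,Du),
\]
and \eqref{eq:flux} follows because $\mathcal E(\xi,S)\le\Theta S^{d-1}$.

\smallskip
\textbf{Step two:} \textit{testing the equation}. We have $\B(s,s')\le(f'(s)-f'(s'))(s-s')$. Moreover, both $w$ and $u$ are $p$-harmonic at the points where $w\neq v$. Therefore
\[
\mathcal E(\xi,S)\le\E\sum\nolimits_Q(j-f'(Du))\,D(w-u)=\E\sum\nolimits_Q(j-f'(Du))\,(G-Du+Z).
\]
Since $Z=\sum_R\bigl(D(\theta_R\varphi_R)-\theta_R(x)D\varphi_R\bigr)$, the equation for $u$, \eqref{eq:campbell} and \eqref{eq:EL} give $\E\sum_Qf'(Du)Z=0$. By \eqref{eq:young} and \eqref{eq:G} we obtain
\begin{equation}\label{eq:test}
\tfrac12\mathcal E(\xi,S)\le\Lambda S^{d-1}+\E\sum\nolimits_QjZ .
\end{equation}

\smallskip
\textbf{Step three:} \textit{summation over scales}. Let $\mathcal P_0$ be a Whitney partition of $Q$ into cubes as above, with $s_P$ comparable to $t$ on $P$. Let $\mathcal P_n$ be obtained by bisecting all the cubes of $\mathcal P_{n-1}$ of side larger than $1$. After $\bar n\le\log_2S$ steps all cubes have side $1$. Let $J_n$ and $H_n$ be the functions equal, on each $P\in\mathcal P_n$, to $J_P$ and to $\fint_PH$ respectively. Set $H_{-1}=0$. By \eqref{eq:ZH}, \eqref{eq:j} and the Cauchy--Schwarz inequality,
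\[
\E\Bigl|\sum\nolimits_QjZ-\int_QJ_{\bar n}\cdot H_{\bar n}\d x\Bigr|\lesssim\E\sum\nolimits_Q\frac{|j|}{t(x)}\lesssim\Theta^{1/2}S^{d-1}.
\]
Next, $\E\int_QH=\sum_R\E\varphi_R(0)\int\nabla\theta_R=0$, and $J_n$ is the average of $J_{\bar n}$ on the cubes of $\mathcal P_n$. Hence
\[
\E\int_QJ_{\bar n}\cdot H_{\bar n}\d x=\sum_{n=0}^{\bar n}\E\int_Q(J_n-\bar J)\cdot(H_n-H_{n-1})\d x .
\]
The cubes of $\mathcal P_n$ have side at least $c2^{-n}t$. For $n\ge1$, the difference $H_n-H_{n-1}$ is supported in the cubes of $\mathcal P_{n-1}$ that are actually bisected, and these have side at most $C2^{-n}t$. So \eqref{eq:flux}, \eqref{eq:H} and \eqref{eq:log} give, for all $n\ge0$,
\[
\E\int_Q|J_n-\bar J|^2\d x\lesssim2^n\Theta S^{d-1},\qquad\E\int_Q|H_n-H_{n-1}|^2\d x\lesssim2^{-n}S^{d-1}.
\]
Each of the $\bar n+1\lesssim1$ terms is therefore $\lesssim\Theta^{1/2}S^{d-1}$.

\smallskip
\textbf{Conclusion}. By \eqref{eq:test}, $\mathcal E(\xi,S)\lesssim\Theta^{1/2}S^{d-1}$ for all unit $\xi$ and all dyadic $S\le T$. Thus $\Theta\lesssim\Theta^{1/2}$, that is, $\Theta\lesssim1$.
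\end{proof}

We can now prove the upper bound in Theorem \ref{thm:rate}. By Proposition \ref{prop:Theta} and Lemma \ref{lem:fluct},
\[
\E|\m(\xi;Q_S)-\Xi S^d|\lesssim S^{d-1}\qquad\text{for all dyadic }S\le T .
\]
Let $T'\in(T/2,T]$ be real. Consider the maximal cubes of the standard dyadic grids, of side at least $1$, that are contained in $Q_{T'}$. At most $C(T/S)^{d-1}$ of them have side $S$, and they cover $Q_{T'}$ up to a set of measure $CT^{d-1}$. By \eqref{eq:subadd}, the variable $X=\m(\xi;Q_{T'})-\Xi|Q_{T'}|$ satisfies $\E X_+\lesssim T^{d-1}$. Since $\E X\ge0$ by \eqref{eq:Xi}, we have $\E|X|\le2\E X_+$. The positivity of $\Xi$ was shown in Proposition \ref{prop:first}. \qed

\subsection{Proof of the lower bound}
Here we work on $\eta$, and $T\ge C$ is real. Divide $Q_{2T}$ into $2^d$ cubes of side $T$, and glue their minimizers. Consider the components of $\eta$ made of exactly two points of $Q_{2T}$, both within distance $2\lambda$ of $\{x_1=0\}$ and farther than $2\lambda$ from $\partial Q_{2T}$. On them the glued function equals $a_\xi$. By the Mecke formula their expected total energy is at least $cT^{d-1}$. Making the function constant on each of them preserves the boundary condition and removes this energy. Hence $\Xi\le\mu_{2T}(\xi)\le\mu_T(\xi)-c/T$. This completes the proof of Theorem \ref{thm:rate}. \qed

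\subsection{Proof of Theorem \ref{thm:osc}}
We may assume $\gamma\le1/2$. We use the setting of this section with the smallest dyadic number not less than $T$. Let $w$ minimize $\m(\xi;Q_T)$. By \eqref{eq:excess} and Theorem \ref{thm:rate}, $\mathcal E(\xi,T)\lesssim T^{d-1}$.

Write $\B=\B(Dw,Du)$. We have $|D(w-u)|\le C\B^{1/p}$ if $p\ge2$, and $|D(w-u)|\lesssim\B^{1/2}+\B$ if $p<2$. On edges starting outside $Q_T$ we have $|D(w-u)|\lesssim1$. On $\Omega_0$ the function $\hat w-u$ is the extension of $w-u$. By the first bound of Lemma \ref{lem:ext} and H\"older's inequality,
\[
\E\,\mathbf 1_{\Omega_0}\fint_{Q_T}\Os(\hat w-u)\d x\lesssim T^{-1/\max\{2,p\}}.
\]
By \eqref{eq:osc}, the increments of $\hat w-u$ by $y$ have mean absolute value $\lesssim|y|T^{-1/\max\{2,p\}}$. By \eqref{eq:incr} and Proposition \ref{prop:growth}, those of $u-a_\xi=\varphi$ have mean absolute value $\lesssim|y|^\gamma$. This is the required estimate for $\hat w$ on $\Omega_0$.

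By \eqref{eq:PP}, with overwhelming probability all the cubes $Q_{3^n\ell}(z)$, $n\ge0$, $z\in\Z^d\cap Q_{3T}$, are good for $\eta$. For each $z$ their large components are then nested. It follows that on $\Omega_0$ the set $\Cl$ coincides in $Q_{2T}$ with the unbounded component, and $\hat w=\bar w_T$ almost everywhere in $Q_T$. The exceptional event contributes negligibly. Indeed, by the maximum principle $\sup_{Q_T}|\bar w_T|$ is at most $CT$ plus the distance from $0$ to the unbounded component, and this distance has exponential tails by \eqref{eq:PP}. \qed

\section{Appendix}\label{sct:app}
\subsection{Estimates on regular clouds}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Write $\rho=\rho(z)$. The large component of a good cube of side $r$ has diameter at least $r(\sqrt d-1/50)\geq r$. Hence the large components of $Q_\rho(z),Q_{3\rho}(z),\dots,Q_\ell(z)$ are nested, and they are contained in $\Cl$. Let $\Cl_z$ be the first of them.

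Consider a point of the cloud in $Q_{\rho/2}(z)\setminus\Cl_z$. Its component in $Q_\rho(z)$ has diameter at most $\rho/100$, so it stays farther than $\lambda$ from the boundary. It is therefore a small component of the whole cloud. Thus $\Cl\cap Q_{\rho/2}(z)\subset\Cl_z$, and the small components meeting $Q_b(z)$ lie in $Q_{\rho/10}(z)$. Every point of $Q_{\rho/10}(z)$ is within distance $\rho/100$ of $\Cl_z$, so its image under $\pi$ belongs to $\Cl_z$.

It follows that all the values of $\hat u$ on $Q_b(z)$ are taken on $\Cl_z$. Hence $\Os\hat u(z)$ is at most the sum of $|D\hat u|$ along a self-avoiding path in $Q_\rho(z)$, which has at most $2\rho^d$ edges. The three bounds follow, since
\[
\F(\hat u;Q_\rho(z))^{1/p}\le\sum_{k\in\Z^d\cap Q_\rho(z)}h(k)\le\rho^dh^*(z).\qedhere
\]
\end{proof}

We record the Caccioppoli inequality. If $w$ is $p$-harmonic in $Q_{2r}$, $r\ge C$ and $c_0\in\R$, then
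\begin{equation}\label{eq:cacc}
\F(w;Q_r)\le Cr^{-p}\sum\nolimits_{Q_{2r}}|w(x)-c_0|^p .
\end{equation}
To see this, test the equation with $\theta^p(w-c_0)$, where $\theta$ is a cut-off between $Q_r$ and $Q_{3r/2}$. On an edge with $\theta(y)\ge\theta(x)$, write $D(\theta^p(w-c_0))=\theta(y)^pDw+(w(x)-c_0)D(\theta^p)$. Then use $|D(\theta^p)|\le C\theta(y)^{p-1}/r$ and Young's inequality.

\begin{proof}[Proof of Lemma \ref{lem:meyers}]
Choose $1<s<s_1<p$ with $s<d$ and $s^*=ds/(d-s)>p$. Let $r\ge\ell_1$, and consider concentric cubes $Q_r(x)\subset Q_{4r}(x)\subset Q_{4N}$; we omit the centre. At most $4\rho(z)^{2d}$ edges start in the cell $z$. For a suitable $c_0$ we get
\begin{align*}
\Bigl(\fint_{Q_r}h^p\Bigr)^{1/p}&\le\frac Cr\Bigl(\fint_{Q_{5r/2}}\rho^{2d}\bigl(|\hat u-c_0|+\Os\hat u\bigr)^p\Bigr)^{1/p}\le\frac Cr\Bigl(\fint_{Q_{5r/2}}\bigl(|\hat u-c_0|+\Os\hat u\bigr)^{s^*}\Bigr)^{1/s^*}\\
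&\le C\Bigl(\fint_{Q_{3r}}(\Os\hat u)^s\Bigr)^{1/s}\le C\Bigl(\fint_{Q_{4r}}h^{s_1}\Bigr)^{1/s_1}.
\end{align*}
The first step is \eqref{eq:cacc}, and the second is H\"older's inequality with the bound on $\rho^\nu$. The third is the Sobolev--Poincar\'e inequality for $\hat u-c_0$, together with the fact that the $s^*$-norm of a sequence is at most its $s$-norm, applied to $\Os\hat u$. The last step uses $\Os\hat u\le2\rho^{2d}h^*$, H\"older's inequality and the maximal inequality. No constant depends on $L$.

Partition $\R^d$ into cubes of side $\ell_1$ that are unions of cells. Let $\bar h$ be equal to $(\fint_Ph^p)^{1/p}$ on each such cube $P$. Then
\[
\Bigl(\fint_{Q_r(x)}\bar h^p\Bigr)^{1/p}\le C\Bigl(\fint_{Q_{14r}(x)}\bar h^{s_1}\Bigr)^{1/s_1}\qquad\text{whenever }Q_{14r}(x)\subset Q_{4N-2\ell_1}.
\]
For $r\ge\ell_1$ this follows from the previous estimate. For $r<\ell_1$ it holds because each $P$ meeting $Q_r(x)$ fills a fixed fraction of $Q_{14r}(x)$. Gehring's lemma \cite[Chapter 6]{Gi} turns this reverse H\"older inequality into interior higher integrability. It gives $q>p$, independent of $L$, such that
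\[
\Bigl(\fint_{Q_{7N/2}}\bar h^q\Bigr)^{1/q}\le C\bigl(N^{-d}\F(\hat u;Q_{4N})\bigr)^{1/p}.
\]
The second bound of Lemma \ref{lem:ext} concludes the proof.
\end{proof}

\subsection{Two analytic lemmas}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
After subtracting a constant and multiplying by a cut-off equal to $1$ in $Q_{3N/2}$, we may assume $\int_{\R^d}(\Os w)^q\le CN^d$. Let $\mathcal M$ be the uncentred maximal function of $\Os w$ over cubes of side at least $1$. Its values in any one cell are comparable, and it dominates the usual maximal function up to a constant. The classical pointwise estimate for the smooth function $\chi*w$, together with \eqref{eq:osc}, gives
\[
|w(x)-w(y)|\le C(1+|x-y|)\bigl(\mathcal M(x)+\mathcal M(y)\bigr).
\]
Let $A$ be the union of the cells on which $\mathcal M\le K$. By the maximal inequality, there are at most $CK^{-q}N^d$ other cells. We set $v=w$ on $A$, and $v(x)=\inf_{y\in A}\{w(y)+2CK(1+|x-y|)\}$ for $x\notin A$.
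\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
Let $X=\|v-a\|_{L^p(Q_1)}$. The interior estimate of \cite{DB,To} gives
\[
\|\nabla v\|_{C^{0,\beta_0}(Q_{1/2})}\le C\inf_{c_0}\|v-c_0\|_{L^p(Q_1)}\le C(X+|\nabla a|).
\]
This suffices if $X\ge\delta|\nabla a|$ for a fixed $\delta>0$. Otherwise we normalize $|\nabla a|=1$. If $\delta$ is small, interpolation gives $|\nabla v-\nabla a|\le1/2$ in $Q_{1/2}$. Then $v-a$ solves a linear equation in divergence form, whose matrix is the mean of the Hessian of $|\cdot|^p$ on the segment from $\nabla a$ to $\nabla v$. This matrix is uniformly elliptic and bounded in $C^{0,\beta_0}$, so the Schauder estimate gives the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 86 (1984).
\bibitem{Al} K.~S.~Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.} 25 (1997).
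\bibitem{ACG} R.~Alicandro, M.~Cicalese and A.~Gloria. Integral representation results for energies defined on stochastic lattices and application to nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.} 200 (2011).
\bibitem{AD} S.~Armstrong and P.~Dario. Elliptic regularity and quantitative homogenization on percolation clusters. \emph{Comm. Pure Appl. Math.} 71 (2018).
\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat. Mesoscopic higher regularity and subadditivity in elliptic homogenization. \emph{Comm. Math. Phys.} 347 (2016).
\bibitem{AS} S.~Armstrong and C.~Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{AV} S.~Armstrong and R.~Venkatraman. Quantitative homogenization and large-scale regularity of Poisson point clouds. arXiv:2309.12900.
\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987).
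\bibitem{BC} A.~Braides and M.~Caroccia. Asymptotic behavior of the Dirichlet energy on Poisson point clouds. arXiv:2203.16877.
\bibitem{BCR} L.~Bungert, J.~Calder and T.~Roith. Ratio convergence rates for Euclidean first-passage percolation: applications to the graph infinity Laplacian. arXiv:2210.09023.
\bibitem{Ca} M.~Caroccia. A compactness theorem for functions on Poisson point clouds. arXiv:2205.05465.
\bibitem{CG} N.~Clozeau and A.~Gloria. Quantitative nonlinear homogenization: control of oscillations. \emph{Arch. Ration. Mech. Anal.} 247 (2023).
\bibitem{DM} G.~Dal Maso and L.~Modica. Nonlinear stochastic homogenization and ergodic theory. \emph{J. Reine Angew. Math.} 368 (1986).
\bibitem{DB} E.~DiBenedetto. $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations. \emph{Nonlinear Anal.} 7 (1983).
\bibitem{DE} L.~Diening and F.~Ettwein. Fractional estimates for non-differentiable elliptic systems with general growth. \emph{Forum Math.} 20 (2008).
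\bibitem{Fa} A.~Faggionato. Stochastic homogenization of random walks on point processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023).
\bibitem{FN} J.~Fischer and S.~Neukamm. Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems. \emph{Arch. Ration. Mech. Anal.} 242 (2021).
\bibitem{Gi} E.~Giusti. \emph{Direct Methods in the Calculus of Variations}. World Scientific, 2003.
\bibitem{KK} T.~Kilpel\"ainen and P.~Koskela. Global integrability of the gradients of solutions to partial differential equations. \emph{Nonlinear Anal.} 23 (1994).
\bibitem{KS} L.~Koch and M.~Sch\"affner. Regularity for monotone operators and applications to homogenization of $p$-Laplace type equations. arXiv:2504.18401.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press, 1989.
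\bibitem{Pe} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem{PP} M.~Penrose and A.~Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} 28 (1996).
\bibitem{ST} D.~Slep\v{c}ev and M.~Thorpe. Analysis of $p$-Laplacian regularization in semi-supervised learning. arXiv:1707.06213.
\bibitem{To} P.~Tolksdorf. Regularity for a more general class of quasilinear elliptic equations. \emph{J. Differential Equations} 51 (1984).
\bibitem{WFT} A.~Weihs, J.~Fadili and M.~Thorpe. Discrete-to-continuum rates of convergence for $p$-Laplacian regularization. arXiv:2310.12691.
\end{thebibliography}

\end{document}
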